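\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{thm}
\DeclareMathOperator{\supp}{supp}

\title[Powers of edge ideals of anticycles]{A Short Proof that Powers of Edge Ideals of Anticycles Have Linear Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basser, Diethorn, Miranda, and Stinson-Maas proved that an explicit ordering gives linear quotients for every power, from the second on, of the edge ideal of an anticycle on at least five vertices. We give a short, self-contained proof of their theorem, for the same ordering. The generators of each power are described by linear inequalities, and one exchange lemma then replaces the analysis of their factorizations into edges. The lemma also yields a new linear quotient ordering whose verification is shorter still.
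\end{abstract}

\maketitle

\section{Introduction}

A power of an edge ideal can have a linear resolution when the ideal itself does not, and much work has gone into deciding when this happens; see for example \cite{Ban}, \cite{Chau}, \cite{EFHHKM}, and \cite{NP}. For an ideal generated in one degree, a linear resolution is guaranteed by the following combinatorial property, due to Herzog and Takayama \cite{HT}.

\begin{defn}
Let $m_1,\dots,m_r$ be the minimal monomial generators of a monomial ideal $J$. This list is a \textit{linear quotient ordering} if $(m_1,\dots,m_{t-1}):(m_t)$ is generated by variables for $2\leq t\leq r$. If such an ordering exists, then $J$ has \textit{linear quotients}.
\end{defn}

The basic test case is the \textit{anticycle} $\mathcal{A}_n$, the complement of the cycle on $n\geq5$ vertices. By Fr\"oberg's theorem \cite{Fro}, its edge ideal $I(\mathcal{A}_n)$ has no linear resolution, and so it does not have linear quotients. Hoefel and Whieldon showed that its square does, and they asked about higher powers \cite[Theorem 4.2 and Question 5.1]{HW}. Basser, Diethorn, Miranda, and Stinson-Maas settled the question as follows.

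\begin{thm}[{\cite[Theorem 5.5]{BDMS}}]\label{main}
For all $n\geq5$ and $k\geq2$, the ideal $I(\mathcal{A}_n)^k$ has linear quotients. More precisely, the ordering $\mathcal{O}_n^{(k)}$ recalled in Construction \ref{their-order} is a linear quotient ordering of it.
\end{thm}

The proof in \cite{BDMS} treats a generator as a product of edges. Such a product can usually be refactored in many ways, and the proof follows these refactorizations through nine subcases, rearranging up to three edges at a time. It also relies on the corresponding result for antipaths \cite[Proposition 3.1]{HW}.

The pentagon was handled separately in \cite{EFHHKM}, where another strategy for general $n$ is proposed as well. More recently, Chau \cite{Chau} proved that all large powers of the edge ideal of a gap-free graph have linear quotients, strengthening the solutions of the Nevo--Peeva conjecture \cite{NP} by Dupont Garc\'ia \cite{DG} and H\`a \cite{Ha}. The first assertion of Theorem \ref{main} also follows from his reduction theorem \cite[Theorem 1.2]{Chau}, which for anticycles reduces the problem to the square-free generators; see also \cite[Example 6.3]{Chau}. That reduction uses a different ordering and rests on a long analysis of alternating paths in a blow-up of the graph.

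We prove Theorem \ref{main} by working with exponents instead of factorizations. A monomial of degree $2k$ lies in $I(\mathcal{A}_n)^k$ exactly when any two cyclically consecutive exponents sum to at most $k$. To decide whether one variable can be traded for another, it is therefore enough to see which of these inequalities are equalities. A variable occurs in only two of them, and when both are equalities a degree count supplies another variable to use in its place. No induction is needed, and no earlier result is assumed.

The paper is arranged as follows. Section 2 fixes notation and records the usual test for linear quotients. Section 3 contains the inequalities and the exchange lemma, and Section 4 deduces Theorem \ref{main}. Section 5, which is independent of Section 4, gives a new ordering with no exceptional generator. It is the quickest route to the first assertion of the theorem.

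\section{Preliminaries}

This section sets up the language used in the rest of the paper.

\begin{notat}
Fix $n\geq5$, $k\geq 2$, and a field $\mathsf{k}$. We read the indices of the variables of $\mathsf{k}[x_1,\dots,x_n]$ modulo $n$, and we call the $n$ pairs $\{i,i+1\}$ \textit{sides}. An \textit{edge} is a monomial $x_ix_j$ such that $i\neq j$ and $\{i,j\}$ is not a side. The ideal $I(\mathcal{A}_n)$ is generated by the edges. By a \textit{generator} we mean a minimal monomial generator of $I(\mathcal{A}_n)^k$, that is, a product of $k$ edges. For a monomial $v$, we write $v_i$ for the exponent of $x_i$ in $v$, and $\supp v=\{i\mid v_i>0\}$.
\end{notat}

Suppose that the generators have been ordered and that $u$ precedes $v$. As in \cite{Chau}, a \textit{witness} for $(u,v)$ is a generator of the form $vx_h/x_j$ which precedes $v$ and satisfies $u_h>v_h$. The following test is standard; see \cite[Lemma 8.2.3]{HH}.

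\begin{lemma}\label{test}
If $(u,v)$ has a witness whenever $u$ precedes $v$, then the ordering is a linear quotient ordering.
\end{lemma}

\begin{proof}
The ideal quotient at $v$ is generated by the monomials $u/\gcd(u,v)$ with $u$ preceding $v$. A witness for $(u,v)$ shows that this ideal contains a variable $x_h$ dividing $u/\gcd(u,v)$.
\end{proof}

\section{Generators and exchanges}

Here we prove two lemmas that do not depend on any ordering. The first is not new in substance. Its inequalities are those of the $2$-stable $(n,2)$-hypersimplex, studied by Braun and Solus \cite{BS} and by Hibi and Solus \cite{HS}, and its proof is the sorting procedure of Sturmfels \cite[Chapter 14]{Stu}.

\begin{lemma}\label{inequalities}
A monomial $v$ of degree $2k$ is a generator if and only if $v_i+v_{i+1}\leq k$ for every $i$.
\end{lemma}

\begin{proof}
Each edge contributes at most $1$ to $v_i+v_{i+1}$, so the inequalities are necessary. Conversely, assume they hold, and write $v=x_{t_1}\cdots x_{t_{2k}}$ with $1\leq t_1\leq\dots\leq t_{2k}\leq n$. Let $1\leq s\leq k$. If $t_{s+k}\leq t_s+1$, then the $k+1$ terms $t_s,\dots,t_{s+k}$ lie in one side. If $t_s=1$ and $t_{s+k}=n$, then so do the $k+1$ terms $t_1,\dots,t_s,t_{s+k},\dots,t_{2k}$. Both are excluded by the inequalities. Hence $v$ is the product of the $k$ edges $x_{t_s}x_{t_{s+k}}$.
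\end{proof}

Given a generator $v$, call the side $\{i,i+1\}$ \textit{full} if $v_i+v_{i+1}=k$. For $h\neq j$ and $v_j>0$, Lemma \ref{inequalities} gives the rule
\begin{equation}\label{rule}
vx_h/x_j\ \text{is a generator if every full side containing $h$ also contains $j$.}
\end{equation}
The next lemma compares two generators. Part (a) resembles the exchange property of polymatroidal ideals (see \cite{HT}), and part (b) provides a substitute when that exchange is blocked.

\begin{lemma}\label{exchange}
Let $u$ and $v$ be generators with $u_i>v_i$, and consider the full sides of $v$.
\begin{itemize}
\item[(a)] If $i$ lies in at most one full side, then $vx_i/x_j$ is a generator for some $j$ with $u_j<v_j$.
\item[(b)] If $i$ lies in two full sides, then $u_{i-1}<v_{i-1}$ and $u_{i+1}<v_{i+1}$. Moreover, there is an index $h\notin\{i-1,i,i+1\}$ with $u_h>v_h$ such that at least one of
\[
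vx_h/x_{i-1}\quad\text{and}\quad vx_h/x_{i+1}
\]
is a generator. Both are generators if $\supp v\not\subseteq\{i-1,i,i+1,h\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\{i,j\}$ is a full side, then $u_j\leq k-u_i<k-v_i=v_j$. This proves the first claim of (b). By \eqref{rule}, it also proves (a) when $i$ lies in one full side. If $i$ lies in none, then any $j$ with $u_j<v_j$ will do, and such a $j$ exists since $\deg u=\deg v$.

For the rest of (b), let $R$ be the set of indices other than $i-1,i,i+1$. Any generator $w$ satisfies
\[
\sum_{\ell\in R}w_\ell=2k-(w_{i-1}+w_i)-(w_i+w_{i+1})+w_i\geq w_i,
\]
and equality holds for $w=v$. Since $u_i>v_i$, it follows that $u_h>v_h$ for some $h\in R$. If $h$ lies in no full side, then both monomials are generators by \eqref{rule}.

Suppose instead that $\{h,j\}$ is a full side. No side inside $R$ is full, because $\sum_{\ell\in R}v_\ell=v_i<u_i\leq k$. Thus $j\in\{i-1,i+1\}$. As $n\geq5$, the index $h$ does not share a side with both $i-1$ and $i+1$. So $\{h,j\}$ is the only full side containing $h$, and $vx_h/x_j$ is a generator by \eqref{rule}. In this situation $v_h=k-v_j=v_i=\sum_{\ell\in R}v_\ell$, so that $\supp v\subseteq\{i-1,i,i+1,h\}$.
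\end{proof}

\begin{ex}
Take $n=5$, $k=2$, $u=x_2^2x_4x_5$, $v=x_1x_2x_3x_5$, and $i=2$. The sides $\{1,2\}$ and $\{2,3\}$ are both full, so no exchange can raise the exponent of $x_2$ in $v$. Part (b) gives $h=4$ and the generators $x_2x_3x_4x_5$ and $x_1x_2x_4x_5$.
\end{ex}

\section{Powers of the edge ideal of the anticycle}

We now recall the ordering of \cite[Construction 5.1]{BDMS} and read off its witnesses from Lemma \ref{exchange}.

\begin{constr}\label{their-order}
Let $>_1$ and $>_2$ be the lexicographic orders given by
\[
x_n>_1x_2>_1\dots>_1x_{n-1}>_1x_1
\qquad\text{and}\qquad
x_n>_2x_1>_2x_2>_2\dots>_2x_{n-1},
\]
and put $E=x_1^kx_{n-1}^k$ and $D=x_1^{k-1}x_2x_{n-1}^k$. List the generators divisible by $x_n$ in decreasing order under $>_1$, followed by the others in decreasing order under $>_2$. The ordering $\mathcal{O}_n^{(k)}$ is obtained from this list by delaying $E$ until just after $D$.
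\end{constr}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ precede $v$ in $\mathcal{O}_n^{(k)}$. By Lemma \ref{test}, we must find a witness for $(u,v)$. The only edge in the variables $x_{n-1},x_n,x_1$ is $x_1x_{n-1}$, so
\begin{equation}\label{notE}
\text{every generator other than $E$ is divisible by some $x_h$ with $2\leq h\leq n-2$.}
\end{equation}
This settles the case $v=E$. Indeed, choose such an $x_h$ dividing $u$. Then $D=Ex_2/x_1$ is a witness if $h=2$, and $Ex_h/x_{n-1}=(x_1x_h)(x_1x_{n-1})^{k-1}$ is a witness if $h\geq3$.

Now let $v\neq E$. Write $>$ for $>_1$ if $x_n$ divides $v$, and for $>_2$ otherwise. Since $x_n$ is the largest variable in both orders, the generators preceding $v$ are exactly those $w$ with $w>v$, except that $E$ is omitted when $E>_2v\geq_2D$. In particular $u>v$. Let $x_i$ be the largest variable whose exponents in $u$ and $v$ differ. Then $u_i>v_i$, and $x_i>x_j$ whenever $u_j<v_j$. We apply Lemma \ref{exchange} to this index $i$.\vspace{0.15cm}

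\noindent\textbf{Case 1:} Part (a) applies. The generator $vx_i/x_j$ is larger than $v$, so it is a witness unless it equals $E$ and $E>_2v\geq_2D$. Suppose this happens, so that $v=Ex_j/x_i$. Then $i=1$, since $x_{n-1}$ is the smallest variable under $>_2$, and $v\geq_2D$ forces $j=2$. Thus $v=D$ and $u_1>v_1=k-1$, which gives $u_2=0$ by Lemma \ref{inequalities}. As $u$ precedes $D$, we have $u\neq E$. By \eqref{notE}, some $x_h$ with $3\leq h\leq n-2$ divides $u$. Since $k\geq2$,
\[
Dx_h/x_{n-1}=(x_1x_h)(x_2x_{n-1})(x_1x_{n-1})^{k-2}
\]
is a generator. It is larger than $D$ and different from $E$, so it is a witness.\vspace{0.15cm}

\noindent\textbf{Case 2:} Part (b) applies; let $h$ be the index it provides. Here $u_{i-1}<v_{i-1}$, so $x_i>x_{i-1}$. Inspecting the two orders, we see that either $i=n$, or else $i=2$ and $x_n$ divides $v$.

If $i=n$, then $x_n$ divides $v$, since otherwise the two full sides would give $v=E$. Under $>_1$ the two smallest variables are $x_{n-1}$ and $x_1$. Hence whichever of $vx_h/x_{n-1}$ and $vx_h/x_1$ is a generator is a witness.

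If $i=2$, then $u_n=v_n>0$. Thus $h\neq n$, and $n$ lies in $\supp v$ but not in $\{1,2,3,h\}$. So $vx_h/x_1$ is a generator. It is a witness because $x_1$ is the smallest variable under $>_1$.
\end{proof}

\begin{remk}
The hypothesis $k\geq2$ is used only in the displayed factorization in Case 1.
\end{remk}

\section{An ordering by supports}

In Construction \ref{their-order}, the ranking of the variables depends on whether $x_n$ divides the generator. If we let it depend on the whole support, then no generator needs to be moved.

\begin{constr}\label{support-order}
Order the generators in two steps.
\begin{itemize}
\item[(1)] If $\supp u\neq\supp v$, then $u$ precedes $v$ when the least index in $\{1,\dots,n\}$ lying in exactly one of the two supports lies in $\supp u$.
\item[(2)] For each support $T$, fix an index $r$, chosen outside $T$ if possible. List the generators with support $T$ in decreasing lexicographic order for $x_{r+1}>x_{r+2}>\dots>x_{r+n}=x_r$.
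\end{itemize}
\end{constr}

\begin{ex}
For $n=5$ and $k=2$, the fifteen generators have distinct supports, and the ordering is
\begin{gather*}
x_1x_2x_3x_4,\ x_1x_2x_3x_5,\ x_1x_2x_4x_5,\ x_1x_2x_4^2,\ x_1x_3x_4x_5,\ x_1^2x_3x_4,\ x_1x_3^2x_5,\ x_1^2x_3^2,\\
x_1^2x_4^2,\ x_2x_3x_4x_5,\ x_2x_3x_5^2,\ x_2^2x_4x_5,\ x_2^2x_4^2,\ x_2^2x_5^2,\ x_3^2x_5^2.
\end{gather*}
\end{ex}

\begin{thm}
For all $n\geq5$ and $k\geq2$, Construction \ref{support-order} gives a linear quotient ordering of $I(\mathcal{A}_n)^k$.
\end{thm}

\begin{proof}
Let $u$ precede $v$, and let $i$ be the index that decides the comparison in step (1) or step (2). Then $u_i>v_i$. By Lemma \ref{test}, it is enough to check that a generator supplied by Lemma \ref{exchange} precedes $v$.\vspace{0.15cm}

\noindent\textbf{Case 1:} The supports differ, so $v_i=0$. In part (a), passing from $v$ to $vx_i/x_j$ adds $i$ to the support. It removes $j$ only if $v_j=1$, in which case $u_j=0$ and hence $j>i$. In part (b), we have $v=x_{i-1}^kx_{i+1}^k$, and the exchange strictly enlarges the support because $k\geq2$. Either way the new generator precedes $v$.\vspace{0.15cm}

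\noindent\textbf{Case 2:} Both supports equal $T$. Each exchange in Lemma \ref{exchange} raises an exponent that is larger in $u$ and lowers one that is smaller in $u$, so it preserves the support. In part (a) we have $x_i>x_j$, so $vx_i/x_j$ precedes $v$. In part (b) we have $u_{i-1}<v_{i-1}$, so $x_i>x_{i-1}$ and $i-1\in T$. This forces $i-1=r$, and then $T=\{1,\dots,n\}$ by the choice of $r$. Since $n\geq5$, the last claim of part (b) shows that $vx_h/x_r$ is a generator. It precedes $v$ because $x_r$ is the smallest variable.
\end{proof}

\end{document}
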